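\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{Successive degenerate neckpinches via the arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of a theorem of Jingwen Chen: a mean-convex surface of revolution in $\R^3$ can stay connected under the level set flow while passing through $N$ successive degenerate neckpinches, each with the cubic asymptotics of Angenent--Vel\'azquez. Our surface is a perturbation of a long cylinder, with one parameter for each singularity. The asymptotics come from a Taylor expansion of the arrival time, and the Angenent--Vel\'azquez estimates are not used.
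\end{abstract}
\subjclass[2020]{53E10}
\keywords{Mean curvature flow, degenerate neckpinches, arrival time}
\maketitle

\section{Introduction}\label{sec:introduction}

A closed surface in $\R^3$ with positive mean curvature moves inward under the mean curvature flow
\[
 \partial_tX=\vec H(X).
\]
Evans--Spruck \cite{ES91} showed that its whole evolution $M(t)$, including the passage through singularities, is described by the level sets of one function, the arrival time. By the work of White \cite{Whi03}, each singularity is modeled on a shrinking sphere or cylinder, and in the second case it is called a neckpinch. Building on this and on Haslhofer--Kleiner \cite{HK17}, Colding--Minicozzi \cite{CM16} proved that the arrival time is $C^{1,1}$ and that its critical points are the singular points of the flow.

In the terminology of Schulze--\v Se\v sum \cite[Def.~1.1]{SS}, a neckpinch is degenerate if some nontrivial blow-up limit, taken from before the singular time, is not a cylinder. Altschuler--Angenent--Giga \cite{AAG} found such a singularity by interpolating between two kinds of behavior. Angenent--Vel\'azquez \cite{AV} constructed examples governed by a Hermite polynomial of any degree $m\ge3$ and determined their asymptotics. Sz\'ekelyhidi \cite{Sze} showed that degenerate neckpinches in $\R^3$ can be perturbed away. Expansions at general cylindrical singularities were obtained by Sun--Wang--Xue \cite{SWX}, and related expansions of the arrival time appear in the recent preprint \cite{Str}.

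Jingwen Chen \cite[Thm.~1.1]{Chen} proved that the $m=3$ singularity can occur at each of the first $N$ singular times of a connected flow. We give a simpler proof of this theorem, which we state with the asymptotics written out. The axis of rotation is the $y$-axis, and $u(y,t)$ is the radius of $M(t)$ at height $y$.

\begin{theorem}\label{thm:main}
Let $N\ge1$. There is a smooth closed embedded connected surface of revolution $M(0)\subset\R^3$ with $H>0$ such that the level set flow $M(t)$ is connected up to extinction and each of its first $N$ singular times carries a single singular point. Each of these points is a degenerate neckpinch with the $m=3$ asymptotics of \cite{AV}. That is, if it has height $q$ and time $T$, then for some $K>0$, as $\tau=T-t\downarrow0$,
\begin{align}
 \tau^{-1/2}u(q+\tau^{1/2}\rho,t)
 &=\sqrt2-\frac{K}{2\sqrt2}\,\tau^{1/2}(\rho^3-6\rho)+o(\tau^{1/2}),
 \label{eq:parabolic}\\
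 \tau^{-1/2}u(q+\tau^{1/3}\xi,t)&\longrightarrow\sqrt{2-K\xi^3},
 \label{eq:intermediate}
\end{align}
locally uniformly in $\rho\in\R$ and in $\xi<\xi_*=(2/K)^{1/3}$. The height $b(t)$ and mean curvature $H(t)$ of the upper pole satisfy
\begin{equation}\label{eq:pole}
 b(t)=q+(\xi_*+o(1))\tau^{1/3},\qquad
 H(t)=\Bigl(\frac{\xi_*}3+o(1)\Bigr)\tau^{-2/3}.
\end{equation}
The rescalings by $H(t)$ about this pole converge to the bowl soliton, and $M(T)$ has the cusp $u(y,T)^2\sim K(q-y)^3$ as $y\uparrow q$.
\end{theorem}

The proof in \cite{Chen} inserts the initial data of \cite{AV} at $N$ separated scales, shows that each insertion preserves the conditions needed for the others, and selects $3N$ parameters by a Wa\.zewski argument. The singularity analysis is taken from \cite{AV}, adapted to a different cutoff. Our proof has no gluing and no induction on $N$, and it derives the asymptotics directly. The results on mean curvature flow that we quote are the general facts in Subsections~\ref{sec:arrival} and~\ref{sec:bowl}, none of which concerns degenerate neckpinches.

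\subsection{Proof ideas}

Let $h(y)$ be the time at which the flow reaches the point of the axis at height $y$. The singular points are the zeros of $h'$, and $M(t)$ is connected when $\{h\ge t\}$ is an interval. We therefore want $h$ to rise and then fall, with $N$ horizontal inflections on the way down.

For a surface close to a cylinder, $h$ is approximated in $C^1$ by a solution of the heat equation. Away from the axis this is a routine linearization, and near the axis it follows from comparison with bowl solitons. So we can prescribe the shape of $h$ up to a small error. The Poincar\'e--Miranda theorem then makes $\max h'=0$ on each of $N$ given intervals. This is an $N$-parameter form of the interpolation idea in \cite{AAG}. Small perturbations of a long cylinder are also the starting point of Choi--Daskalopoulos--\v Se\v sum \cite{CDS} in the nondegenerate case.

To obtain the asymptotics, we apply the same approximation at smaller and smaller scales, in the manner of Caffarelli \cite{Caf} and Savin \cite{Sav}. The constant, linear and quadratic modes need no parameters to control them: they are removed by the conditions $h(q)=T$, $h'(q)=0$ and $h'\le0$, respectively.

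Section~\ref{sec:preliminary} contains the background and the comparison arguments. The expansion, the initial surfaces and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:construction}.

\section{Preliminaries}\label{sec:preliminary}

\subsection{Surfaces of revolution and the arrival time}\label{sec:arrival}

Write $X=(z,y)\in\R^2\times\R$ and $x=|z|$. We regard rotationally symmetric functions as functions of $(x,y)$, and put
\[
 Z_r(y_0)=\{x\le r,\ |y-y_0|\le r\},\qquad Z_r=Z_r(0).
\]
Let $M(0)=\partial\Omega$ be a smooth closed connected surface with $H>0$, obtained by rotating a graph $x=u(y,0)$. Its arrival time $w:\overline\Omega\to[0,\infty)$ is defined by $M(t)=\{w=t\}$. For a vector $e$, let $Q_e\zeta=\Delta\zeta-D^2\zeta(e,e)$. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[Sec.~7]{ES91} The level set flow preserves inclusions, and $w$ is a viscosity solution in the following sense. If $\zeta$ is smooth and $w-\zeta$ has a local maximum (minimum) at a point of $\Omega$, then $Q_e\zeta\ge-1$ (respectively $\le-1$) there. Here $e=\nabla\zeta/|\nabla\zeta|$ if $\nabla\zeta\ne0$, and $e$ is some vector with $|e|\le1$ otherwise.
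\item[(F2)] \cite{CM16} The function $w$ is $C^{1,1}$, and its critical set is the singular set of the flow. Elsewhere $w$ is smooth and $H=1/|\nabla w|$.
\item[(F3)] \cite{AAG} Away from the axis, $M(t)$ remains a smooth graph $x=u(y,t)$, with
\[
 u_t=\frac{u_{yy}}{1+u_y^2}-\frac1u.
\]
\item[(F4)] \cite{ES92,EH91} A smooth mean curvature flow of graphs over a disk satisfies interior bounds on all derivatives in terms of a bound on its height.
\end{enumerate}

Set
\[
 h(y)=w(0,y),\qquad \varphi=w+\tfrac12x^2,\qquad U(y,t)=t+\tfrac12u(y,t)^2.
\]
Thus $U$ is the value of $\varphi$ on $M(t)$, and both are constant for a shrinking cylinder. By (F3), $w$ is strictly decreasing in $x$, and $M(t)$ is generated by a continuous graph over $\{h\ge t\}$. In particular, $M(t)$ is connected if this set is an interval. By (F2) and (F3), the singular points are the points $(0,q)$ with $h'(q)=0$. From the equation for $u$ and the identity $w(u(y,t),y)=t$, we get
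\begin{equation}\label{eq:U}
 U_t-U_{yy}=-\frac{U_y^2}{u^2}(1+U_t),\qquad
 w_y=-\frac{u_y}{u_t}=\frac{U_y}{1-U_t}.
\end{equation}

Suppose that $u$ and $\bar u=\sqrt{2(T-t)}$ lie between two positive constants on a rectangle $S$ in the $(y,t)$-plane. Applying (F4) to the graph $z_1=(u^2-z_2^2)^{1/2}$ bounds all derivatives of $u$ away from the parabolic boundary of $S$. The difference $v=u-\bar u$ solves the linear equation $v_t=v_{yy}/(1+u_y^2)+v/(u\bar u)$. Since $U-T=\frac12(u+\bar u)v$, the Schauder estimates give
\begin{equation}\label{eq:interior}
 \|U-T\|_{C^n(S')}\le C_n\sup_S|U-T|
\end{equation}
on each rectangle $S'\subset S$ at positive distance from the parabolic boundary.

The local statements below apply equally to the rescalings $r^{-2}(w((0,y_0)+rX)-T)$. We refer to this as applying them at scale $r$ about $(y_0,T)$.

\subsection{The bowl soliton and barriers}\label{sec:bowl}

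The bowl soliton is the graph of a smooth strictly convex radial function $\gamma$ on $\R^2$ with
\[
 \gamma(0)=0,\qquad \frac{\gamma''}{1+\gamma'^2}+\frac{\gamma'}x=1,\qquad
 \gamma'(x)=x+O(x^{-1})\quad(x\to\infty);
\]
see \cite{AW,CSS}. Convexity and the equation give $0\le\gamma'\le x$, so $0\le x-\gamma'\le\min\{x,Cx^{-1/2}\}$. For $\beta\ne0$, put $\gamma_\beta(x)=\beta^2\gamma(x/|\beta|)$ and $\mu_\beta=\frac12x^2-\gamma_\beta$. Then
\begin{gather}
 \frac{\gamma_\beta'}x+\frac{\beta^2}{\beta^2+\gamma_\beta'^2}\gamma_\beta''=1,\label{eq:bowl}\\
 0\le\mu_\beta'\le C|\beta|^{3/2}x^{-1/2},\qquad
 0\le\mu_\beta\le\min\{\tfrac12x^2,\ C|\beta|^{3/2}x^{1/2}\}.\label{eq:mu}
\end{gather}
The function $B_\beta=\beta y-\gamma_\beta(x)$ is the arrival time of a bowl. Its gradient never vanishes, and $Q_eB_\beta=-1$ for $e=\nabla B_\beta/|\nabla B_\beta|$.

\begin{lemma}\label{lem:barrier}
Let $O\subset\Omega\cap\{x\le R\}$ be open, where $R\le1$, and let $f(y)$ be smooth with $|f'|,|f''|\le\eta$ on $O$, where $0<\eta\le\frac14$. With $E=\eta(R^2-x^2)+C\eta^{3/2}$ and $C$ an absolute constant,
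\[
 \min_{\partial O}(\varphi-f)-E\le\varphi-f\le\max_{\partial O}(\varphi-f)+E\qquad\text{in }O.
\]
\end{lemma}
\begin{proof}
The function $\zeta=f-\frac12(1+2\eta)x^2$ satisfies $Q_e\zeta\le\eta-(1+2\eta)<-1$ for all $|e|\le1$. By (F1), $w-\zeta=\varphi-f+\eta x^2$ attains its maximum on $\partial O$. This is the upper bound.

For the lower bound, take $\beta=2\eta$ and $\zeta=f-(1-2\eta)\gamma_\beta$. Off the axis, the $y$-component of $e=\nabla\zeta/|\nabla\zeta|$ satisfies $e_y^2\le\beta^2/(\beta^2+\gamma_\beta'^2)$, because $|f'|\le(1-2\eta)\beta$. Since $\gamma_\beta''\ge0$, \eqref{eq:bowl} gives
\[
 Q_e\zeta=(1-e_y^2)f''-(1-2\eta)\Bigl(\frac{\gamma_\beta'}x+e_y^2\gamma_\beta''\Bigr)
 \ge-\eta-(1-2\eta)>-1.
\]
On the axis $\gamma_\beta''=\frac12$, and the same lower bound holds for all $|e|\le1$. Hence $w-\zeta=\varphi-f-\eta x^2-(1-2\eta)\mu_\beta$ attains its minimum on $\partial O$. Now use \eqref{eq:mu}.
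\end{proof}

\subsection{Sign changes along the axis}\label{sec:sign}

To control $h'$, we study the difference
\[
 D_\beta=w-B_\beta=\varphi-\beta y-\mu_\beta(x).
\]
Let $\mathcal R$ be the profile in the half-plane $\{x\ge0\}$ of either $\overline\Omega$ or a box $Z_r(y_0)\subset\Omega$. It is a closed topological disk, bounded by a segment of the axis and an arc $\Gamma$. We orient both from the lower endpoint to the upper one. The next lemma is a Sturmian theorem, proved by the classical argument with nodal domains; compare \cite{Mat}.

\begin{lemma}\label{lem:sturm}
Let $\beta\ne0$ and $c\in\R$. If $D_\beta-c$ has strictly alternating signs at $n$ successive points of the axis in $\mathcal R$, then it has the same sequence of signs at $n$ successive points of $\Gamma$.
\end{lemma}
\begin{proof}
For $0<\lambda<1$, (F1) shows that $w-(1+\lambda)B_\beta$ has no local maximum in $\Omega$ and $w-(1-\lambda)B_\beta$ has no local minimum. Letting $\lambda\downarrow0$, we see that $D_\beta$ obeys the weak maximum and minimum principles on every open subset of $\Omega$.

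It follows that each component of $\mathcal R\cap\{D_\beta\ne c\}$ meets $\Gamma$. Otherwise its rotation would be an open subset of $\Omega$ with $D_\beta=c$ on the boundary. Join each given point to $\Gamma$ by a path in its component. Consecutive paths carry opposite signs, so they are disjoint. By the Jordan curve theorem, their endpoints on $\Gamma$ are in the same order as their starting points.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $Z_r(y_0)\subset\Omega$, $c,m\in\R$ and $\omega>0$. Suppose that
\begin{enumerate}
\item[(i)] $|\varphi-c-my|\le\omega r$ on $Z_r(y_0)$;
\item[(ii)] $|w_y-m|\le\omega$ on $Z_r(y_0)\cap\{x=r\}$;
\item[(iii)] $\mu_\beta(r)\le\omega r$ whenever $0<|\beta|\le|m|+5\omega$.
\end{enumerate}
Then $|h'(y_0)-m|\le5\omega$.
\end{lemma}
\begin{proof}
Choose $\lambda\in(4\omega,5\omega)$ with $\beta=m-\lambda\ne0$. By (i) and (iii), $|D_\beta-c-\lambda y|\le2\omega r$ on the box. So $D_\beta-D_\beta(0,y_0)$ is negative on $y=y_0-r$ and positive on $y=y_0+r$. By (ii), it increases along $x=r$. Thus the signs $+,-$ do not occur in this order on $\Gamma$. If $h'(y_0)<\beta$, they would occur on the axis near $y_0$, contrary to Lemma~\ref{lem:sturm}. Hence $h'(y_0)\ge m-5\omega$. Reflecting $y$ gives the other inequality.
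\end{proof}

\section{The construction}\label{sec:construction}

We begin with the approximation by the heat equation and the cubic expansion that follows from it. Next we define the initial surfaces and determine the shape of $h$. The parameters are chosen last.

\subsection{The local expansion}\label{sec:local}

In this subsection, constants are absolute.

\begin{lemma}\label{lem:linear}
Suppose $Z_4\subset\Omega$ and $|\varphi|\le\eps$ on $Z_4$, with $\eps>0$ sufficiently small. Then there is a solution of $\psi_t=\psi_{yy}$ on $[-2,2]\times[-\frac34,0]$, with $\|\psi\|_{C^n}\le C_n\eps$ for all $n$, such that on $Z_1$
\begin{equation}\label{eq:linear}
 |\varphi(x,y)-\psi(y,-\tfrac12x^2)|\le C\eps^{3/2},\qquad
 |h'(y)-\psi_y(y,0)|\le C\eps^{5/4}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\sigma=\eps^{1/4}$. We first treat the region $x\ge\sigma$. For $|y|\le4$ and $-2\le t\le-\sigma^2/4$, we have $w(4,y)<t<w(0,y)$. So $u$ is defined there, $|U|\le\eps$, and $u^2$ is comparable to $|t|$. On $S=[-3,3]\times[-1,-\sigma^2/4]$, the estimate \eqref{eq:interior} at scale $|t|^{1/2}$ and \eqref{eq:U} give
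\[
 |U_y|\le C\eps|t|^{-1/2},\qquad |U_t|\le C\eps|t|^{-1},\qquad
 |U_t-U_{yy}|\le C\eps^2t^{-2}.
\]
Let $\psi$ solve the heat equation on $[-3,3]\times[-1,0]$, with $\psi=U$ on the parabolic boundary of $S$ and with lateral values held constant for $t\ge-\sigma^2/4$. Then $|\psi|\le\eps$, which gives the interior bounds on its derivatives. By the maximum principle,
\[
 |U-\psi|\le C\eps^2\int_{-1}^{-\sigma^2/4}t^{-2}\,dt\le C\eps^{3/2}\qquad\text{on }S.
\]
If $\sigma\le x\le1$ and $|y|\le2$, then $\varphi(x,y)=U(y,t)$ with $t=-\frac12x^2+O(\eps)$. This proves the first inequality in \eqref{eq:linear} at such points.

Since $|(\partial_t-\partial_y^2)(U-\psi)|\le C\eps$ on $S$, the interior gradient estimate at scale $\sigma$ gives $|U_y-\psi_y|\le C(\eps^{3/2}/\sigma+\eps\sigma)\le C\eps^{5/4}$ at the same points. Also $|U_t|\le C\eps^{1/2}$. Writing $g=\psi(\cdot,0)$ and using the formula for $w_y$ in \eqref{eq:U}, we obtain
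\begin{equation}\label{eq:side}
 |\varphi(\sigma,y)-g(y)|\le C\eps^{3/2},\qquad
 |w_y(\sigma,y)-g'(y)|\le C\eps^{5/4}\qquad(|y|\le2).
\end{equation}

We now pass to the axis. Let $|y_0|\le\frac32$ and $O=\{x<\sigma,\ |y-y_0|<\frac12\}$. Apply the upper bound of Lemma~\ref{lem:barrier} to $f=g+8\eps(y-y_0)^2$ and the lower bound to $f=g-8\eps(y-y_0)^2$, with $\eta=C\eps$ and $R=\sigma$. On the two flat ends of $O$, the quadratic term equals $2\eps\ge|\varphi-g|$. On $x=\sigma$, we have \eqref{eq:side}. Evaluating at $y=y_0$ gives
\[
 |\varphi(x,y_0)-g(y_0)|\le C\eps^{3/2}\qquad(x\le\sigma).
\]
As $\psi(y_0,-\frac12x^2)=g(y_0)+O(\eps\sigma^2)$, the first inequality in \eqref{eq:linear} follows.

Finally, let $|y_0|\le1$. The last estimate, \eqref{eq:side}, \eqref{eq:mu} and $|g'|+|g''|\le C\eps$ verify the hypotheses of Lemma~\ref{lem:slope} with $r=\sigma$, $m=g'(y_0)$ and $\omega=C\eps^{5/4}$. This gives the second inequality.
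\end{proof}

Substituting $t=-\frac12x^2$ in the heat polynomial $y^3+6yt$ gives
\[
 P(x,y)=y^3-3x^2y.
\]

\begin{proposition}\label{prop:cubic}
Suppose $Z_4\subset\Omega$ and $|\varphi|\le\eps$ on $Z_4$, with $\eps>0$ sufficiently small. If $h(0)=h'(0)=0$ and $h'\le0$ on $[-1,1]$, then there is $k\in\R$ such that on $Z_{1/2}$
\begin{equation}\label{eq:cubic}
 |\varphi-kP|\le C\eps|X|^{25/8},\qquad
 |h'(y)-3ky^2|\le C\eps|y|^{17/8}.
\end{equation}
\end{proposition}
\begin{proof}
We will fix constants $\theta\in(0,\frac18]$ and $A$ below; the constants $C$ in the inductive step do not depend on them. Starting from $k_0=0$, we find numbers $k_j$ with
\begin{equation}\label{eq:induction}
 |k_j|\le A\eps,\qquad |\varphi-k_jP|\le\eps r^{25/8}\quad\text{on }Z_{4r},\qquad r=\theta^j.
\end{equation}
Given $k_j$, let $\tilde\varphi(X)=r^{-2}\varphi(rX)$, $\tilde h=\tilde\varphi(0,\cdot)$ and $d=\eps r^{9/8}$. On $Z_4$,
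\[
 |\tilde\varphi-rk_jP|\le d,\qquad |\tilde\varphi|\le\eta:=(1+256A)\eps r.
\]
The ratio $\eta^{9/8}/d=(1+256A)^{9/8}\eps^{1/8}$ does not depend on $j$. We take $\eps$ so small that $\eta^{9/8}\le\theta^4d$ and Lemma~\ref{lem:linear} applies to $\tilde\varphi$ with the bound $\eta$. Let $\psi$ be the resulting function.

By \eqref{eq:linear}, $\psi-rk_j(y^3+6yt)$ is a solution of the heat equation bounded by $Cd$ on $[-1,1]\times[-\frac12,0]$. Its derivatives are therefore $O(d)$ on $[-\frac12,\frac12]\times[-\frac14,0]$. On this rectangle, we obtain
\begin{gather}
 |\tilde h'(y)-3rk_jy^2|\le Cd,\label{eq:derivative}\\
 \psi=c_0+c_1y+c_2(y^2+2t)+c_3(y^3+6yt)+O\bigl(d(y^4+t^2)\bigr),
 \qquad|c_3-rk_j|\le Cd.\notag
\end{gather}
Since $\tilde h(0)=\tilde h'(0)=0$, \eqref{eq:linear} gives $|c_0|+|c_1|\le C\eta^{5/4}$. Since $\tilde h'\le0$ and $|\psi_{yyy}|\le C\eta$, it also gives
\[
 2c_2y\le C\eta^{5/4}+C\eta y^2\qquad(|y|\le1).
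\]
Taking $y=\pm\eta^{1/8}$, we find $|c_2|\le C\eta^{9/8}$. Consequently
\[
 |\tilde\varphi-c_3P|\le C\theta^4d+C\eta^{9/8}\le C\theta^4d\qquad\text{on }Z_{4\theta}.
\]
Fix $\theta$ with $C\theta^4\le\theta^{25/8}$ and set $k_{j+1}=c_3/r$. Then the second inequality in \eqref{eq:induction} holds for $j+1$, and $|k_{j+1}-k_j|\le C\eps\theta^{j/8}$. Summing these increments gives the first inequality with $A=C/(1-\theta^{1/8})$.

The $k_j$ converge to some $k$, with $|k-k_j|\le A\eps\theta^{j/8}$. Now \eqref{eq:cubic} follows from \eqref{eq:induction} and \eqref{eq:derivative}, with $r$ comparable to $|X|$ and to $|y|$, respectively.
\end{proof}

\subsection{The initial family}\label{sec:initial}

Choose a smooth function $G:\R\to\R$, affine near $+\infty$ and near $-\infty$, such that
\[
 G=-y^2\ \text{ for }|y|\le\tfrac12,\qquad
 G'=-(y-j)^2\ \text{ for }|y-j|\le\tfrac14,\quad j=1,\dots,N,
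\]
and $yG'(y)<0$ for $y\notin\{0,1,\dots,N\}$. Let
\[
 I_j=[j-\tfrac18,j+\tfrac18],\qquad J=[G(N+\tfrac12),G(\tfrac12)],
\]
and fix $L>N+1$ with $G(\pm L)<\min J$. Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(y)=y$ for $|y|\le\frac14$, and set
\[
 G_p(y)=G(y)+\sum_{j=1}^Np_j\chi(y-j),\qquad p\in[-\delta,\delta]^N.
\]
Thus $G_p'=p_j-(y-j)^2$ for $|y-j|\le\frac14$. Fix $\delta>0$ so small that $G_p$ maps $[\frac12,N+\frac12]$ into $J$, and $yG_p'<0$ at all $y\ne0$ outside the interiors of the $I_j$. Then $\max G_p=0$, and $G_p$ takes each negative value outside $J$ exactly twice, with nonzero derivative.

Let $g_p$ be the solution of the heat equation at time $a$ with initial value $G_p$. Since $G_p''$ has compact support, $\|g_p-G_p\|_{C^3}\le Ca$. Fix $a\in(0,\frac12]$ so small that, for all $p$ and $j$,
\begin{enumerate}
\item[(a)] $\max_{I_j}g_p'$ is positive if $p_j=\delta$ and negative if $p_j=-\delta$;
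\item[(b)] $yg_p'(y)<0$ if $\frac14\le|y|\le L$ and $y$ is not interior to any $I_j$;
\item[(c)] $g_p>\max J$ on $[-\frac14,\frac14]$, and $g_p(\pm L)<\min J$;
\item[(d)] $g_p'''\le-1$ on $[j-\frac14,j+\frac14]$.
\end{enumerate}
From now on, constants may depend on these choices, but not on $p$ or $\eps$. For small $\eps>0$, our initial surfaces are
\begin{equation}\label{eq:surface}
 M_p(0)=\{x^2=2f_p(y)\},\qquad f_p=a+\eps G_p.
\end{equation}
The set $\{f_p>0\}$ is a bounded interval whose endpoints are simple zeros, so $M_p(0)$ is a smooth embedded sphere. The function $\zeta=2f_p-x^2$ satisfies
\begin{equation}\label{eq:meanconvex}
 Q_e\zeta\le-2+C\eps<-1\qquad(|e|\le1).
\end{equation}
The mean curvature of $M_p(0)$ is $-Q_e\zeta/|\nabla\zeta|$, with $e$ the unit normal, so it is positive. We write $\Omega_p,w_p,h_p,\ldots$ for the objects associated with this surface.

\begin{lemma}\label{lem:shape}
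As $\eps\downarrow0$, we have $(h_p-a)/\eps\to g_p$ in $C^1([-L,L])$, uniformly in $p$. Moreover, with $r_0=\sqrt a/8$ and $\eps$ small,
\begin{equation}\label{eq:flat}
 Z_{4r_0}(y_0)\subset\Omega_p,\qquad |\varphi_p-a|\le C\eps\ \text{ on }Z_{4r_0}(y_0)\qquad(|y_0|\le L).
\end{equation}
\end{lemma}
\begin{proof}
We have $\varphi_p=f_p$ on $\partial\Omega_p$, so Lemma~\ref{lem:barrier} gives
\[
 |\varphi_p-f_p|\le C\eps(2a-x^2)+C\eps^{3/2}\qquad\text{in }\Omega_p.
\]
This proves \eqref{eq:flat}. For the convergence, it suffices to consider sequences $\eps\to0$ and $p\to\bar p$. Put $\Psi_\eps=(U_p-a)/\eps$. On compact subsets of $\R\times(0,a)$, the estimate above gives $2a-u_p^2=2t+O(\eps)$ and then $|\Psi_\eps-G_p|\le Ct+o(1)$. By \eqref{eq:interior} and \eqref{eq:U}, a subsequence of $\Psi_\eps$ converges locally smoothly to a solution $\Psi$ of the heat equation with $|\Psi-G_{\bar p}|\le Ct$ on $\R\times(0,a)$. By uniqueness for the heat equation, $\Psi$ is the heat flow of $G_{\bar p}$.

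Apply Lemma~\ref{lem:linear} at scale $r_0$ about $(y_0,a)$, return to the original variables, and divide by $\eps$. On a fixed rectangle with final time $a$, centered at $y_0$, we obtain functions $\psi_\eps$ that are bounded in every $C^n$ and satisfy $\psi_\eps-\Psi_\eps\to0$ for $t<a$. Hence $\psi_\eps\to\Psi$ smoothly up to $t=a$, where $\Psi=g_{\bar p}$. By \eqref{eq:linear}, $(h_p-a)/\eps-\psi_\eps(\cdot,a)\to0$ in $C^1$ near $y_0$.
\end{proof}

\begin{lemma}\label{lem:levels}
If $h_p'(y_0)=0$ and $h_p(y_0)<\max h_p$, then $(h_p(y_0)-a)/\eps\in J$.
\end{lemma}
\begin{proof}
Put $c_0=h_p(y_0)$. Comparison with the cylinder $x^2=2a$ gives $\max h_p\le a$, so $0<c_0<a$. If the conclusion fails, $f_p$ takes the value $c_0$ exactly twice, with nonzero derivative. On the profile curve $\Gamma$ of $M_p(0)$, we have $D_\beta=f_p-\beta y-\mu_\beta(\sqrt{2f_p})$. By \eqref{eq:mu}, this tends to $f_p$ as $\beta\to0$, uniformly on $\Gamma$ and in $C^1$ near those two points. So for small $\beta\ne0$ and $c=c_0-\beta y_0$, the set $\Gamma\cap\{D_\beta>c\}$ is an arc.

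Let $y_1$ be a maximum point of $h_p$, and give $\beta$ the sign of $y_1-y_0$. On the axis, $D_\beta-c$ vanishes at $y_0$ with slope $-\beta$ and is positive at $y_1$. It therefore takes the signs $+,-,+$ in order, which contradicts Lemma~\ref{lem:sturm}.
\end{proof}

\subsection{The Poincar\'e--Miranda argument}\label{sec:miranda}

The Poincar\'e--Miranda theorem \cite{Mir} states that continuous functions $F_1,\dots,F_N$ on $[-\delta,\delta]^N$ have a common zero if each $F_j$ is negative on the face $p_j=-\delta$ and positive on the face $p_j=\delta$. By Lemma~\ref{lem:shape}, we may take $\eps$ so small that (a)--(c) hold with $(h_p-a)/\eps$ in place of $g_p$.

\begin{proposition}\label{prop:miranda}
There is $p\in[-\delta,\delta]^N$ with $\max_{I_j}h_p'=0$ for $j=1,\dots,N$.
\end{proposition}
\begin{proof}
By (a), the functions $F_j(p)=\max_{I_j}h_p'$ have the required signs. It remains to show that $h_p'(y)$ is continuous in $(p,y)$.

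By \eqref{eq:meanconvex} and (F1), $w_p\le2f_p-x^2$. With $\kappa=2\sup|f_p-f_{\bar p}|$, it follows that $\{w_p>\kappa\}\subset\Omega_{\bar p}$. Since the flow preserves inclusions, $w_{\bar p}\ge w_p-\kappa$, and the same holds with $p$ and $\bar p$ interchanged. Thus $w_p\to w_{\bar p}$ locally uniformly as $p\to\bar p$. Off the axis, the profiles then converge smoothly by (F4), so $\partial_yw_p\to\partial_yw_{\bar p}$ locally uniformly there by \eqref{eq:U}.

Fix $\bar y\in[-L,L]$ and $\omega>0$, and let $m=h_{\bar p}'(\bar y)$. By (F2), there is $r\le\omega$ with $|\nabla\varphi_{\bar p}-(0,m)|\le\omega/4$ on $Z_{2r}(\bar y)\subset\Omega_{\bar p}$. For $|y_0-\bar y|\le r$ and $p$ near $\bar p$, hypotheses (i) and (ii) of Lemma~\ref{lem:slope} hold for $w_p$. Hypothesis (iii) holds because $\mu_\beta(r)\le r^2/2$. Hence $|h_p'(y_0)-m|\le5\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
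Take the surface \eqref{eq:surface} with $p$ given by Proposition~\ref{prop:miranda}, and drop the subscript. By (b), $h'\le0$ on $[\frac14,L]$, and each $I_j$ contains a zero of $h'$.

\emph{Step 1. Each $I_j$ contains only one zero, and its cubic coefficient is negative.}
Let $q\in I_j$ be a zero. By \eqref{eq:flat}, Proposition~\ref{prop:cubic} applies at scale $r_0$ about $(q,h(q))$. Let $k$ be the resulting coefficient in the original variables. There is $s_0\in(0,\frac18]$, independent of $\eps$ and $q$, with
\begin{equation}\label{eq:near}
 |h'(y)-3k(y-q)^2|\le\tfrac1{10}\eps(y-q)^2\qquad(|y-q|\le s_0).
\end{equation}
On the other hand, (d) and Lemma~\ref{lem:shape} give, uniformly for $y\pm s\in[j-\frac14,j+\frac14]$,
\begin{equation}\label{eq:concave}
 h'(y+s)-2h'(y)+h'(y-s)\le-\eps s^2+o(\eps).
\end{equation}
Taking $y=q$ and $s=s_0$, we get $6k\le-\frac45\eps+o(\eps)$, so $3k\le-\eps/3$ for small $\eps$. By \eqref{eq:near}, any other zero $q'\in I_j$ has $|q'-q|>s_0$. But then \eqref{eq:concave}, with $y\pm s$ equal to $q$ and $q'$, makes $h'$ positive at their midpoint when $\eps$ is small. This is impossible. We now fix $\eps$, and call the unique zero $q_j$.

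\emph{Step 2. Singular times and connectedness.}
By (b), $h'(L)<0$. At a first zero of $h'$ beyond $L$ we would have $h<h(L)$, which contradicts (c) and Lemma~\ref{lem:levels}. Likewise there is no zero below $-L$. Again by (c) and Lemma~\ref{lem:levels}, every zero in $[-\frac14,\frac14]$ is a global maximum point of $h$. Together with (b) and Step~1, this shows that $q_1,\dots,q_N$ are the only critical points at which $h<\max h$. As $h$ is strictly decreasing for $y\ge\frac14$, the singular times before extinction are exactly
\[
 h(q_N)<\dots<h(q_1),
\]
each with one singular point. No $q_j$ is a local minimum of $h$, so every nonempty set $\{h\ge t\}$ is an interval. Hence $M(t)$ is connected up to extinction.

\emph{Step 3. Asymptotics.}
Translate $q_j$ to the origin, and put $T=h(0)$ and $K=-2k>0$. Proposition~\ref{prop:cubic} gives
\begin{equation}\label{eq:taylor}
 w=T-\tfrac12x^2-\tfrac12K(y^3-3x^2y)+O(|X|^{25/8}),\qquad
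 h'(y)=-\tfrac32Ky^2+O(|y|^{17/8}).
\end{equation}
In particular, the tangent flow is the shrinking cylinder, with multiplicity one by (F3). For $(y,t)$ near $(0,T)$ with $t\le\min\{h(y),T\}$, the radius $u$ is small, and the equation $w(u,y)=t$ reads
\[
 u^2=2\tau-K(y^3-3u^2y)+O(u^{25/8}+|y|^{25/8}).
\]
This implies $u^2\le C(\tau+|y|^3)$. For $y=\tau^{1/2}\rho$, it gives first $u^2=2\tau+O(\tau^{3/2})$ and then
\[
 u^2=2\tau-K\tau^{3/2}(\rho^3-6\rho)+O(\tau^{25/16}).
\]
For $y=\tau^{1/3}\xi$ with $\xi<\xi_*$, it gives $u^2=\tau(2-K\xi^3)+O(\tau^{25/24})$. In both cases $t<h(y)$ for small $\tau$, by \eqref{eq:taylor}. This proves \eqref{eq:parabolic} and \eqref{eq:intermediate}, and setting $\tau=0$ gives the cusp. The upper pole satisfies $h(b(t))=t$ and $H(t)=1/|h'(b(t))|$. Since $K\xi_*^3=2$, \eqref{eq:pole} also follows from \eqref{eq:taylor}.

\emph{Step 4. The limit at the pole.}
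As $t\uparrow T$, consider the rescaled arrival times
\[
 X\longmapsto H(t)^2\bigl(w\bigl((0,b(t))+X/H(t)\bigr)-t\bigr).
\]
Their gradients are uniformly Lipschitz by (F2). Since $1/H(t)=o(b(t))$, \eqref{eq:taylor} shows that their $y$-derivatives tend to $-1$ locally uniformly on the axis. So every sequence has a subsequence converging in $C^1_{\mathrm{loc}}(\R^3)$ to some $W$ with $W(0,y)=-y$. We have $W_y\le-\frac12$ on $\{x\le c\}$, where $c>0$ depends only on the Lipschitz constant.

On this set the level sets of $W$ are graphs $y=v(x,s)$ with $v(0,s)=-s$. By (F4), the flows converge smoothly there, and
\[
 v_s=\frac{v_{xx}}{1+v_x^2}+\frac{v_x}x.
\]
Smooth graphical flows are real analytic in space \cite{Fri}. If $v=\sum_nv_n(s)x^{2n}$, the equation expresses $(2n+2)^2v_{n+1}$ in terms of $v_n'$ and $v_1,\dots,v_n$. So $v_0=-s$ determines $v$, and therefore $W=B_{-1}$ on $\{x\le c\}$. Now $W_y=-1$ on $\{x\le c\}$, so the argument can be repeated on $\{x\le2c\}$, and so on. Thus every limit is the bowl soliton $B_{-1}$, and the neckpinch is degenerate.
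\end{proof}

\end{document}
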